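\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem.}[section]
\newtheorem{lemma}[theorem]{Lemma.}
\newtheorem{proposition}[theorem]{Proposition.}
\newtheorem{corollary}[theorem]{Corollary.}

\newenvironment{proof}{{\em Proof:\ }}{\hfill\rule{2mm}{2mm}\par\vspace{2ex}}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}

\begin{document}

\title{A short proof of the noetherianity criterion for the base field extension $k\to k(t)_{per}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fern\'andez-Lebr\'on and Narv\'aez-Macarro determined the algebras $A$ over a perfect field $k$ of characteristic $p>0$ for which $A\otimes_k k(t)_{per}$ is noetherian. We give a short proof of their theorem. The main implication is reduced to one comparison of minimal polynomials, made in the residue field of a prime ideal. As a complement, we show that the criterion need only be tested at the maximal ideals of $A$.
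\end{abstract}

\section*{Introduction}

Over a perfect field $k$ of characteristic $p>0$, certain results on coefficient fields require extending scalars to the perfect closure $k(t)_{per}$ of $k(t)$, and not just to $k(t)$ (cf.\ \cite{FN2}). This extension can destroy noetherianity. Fern\'andez-Lebr\'on and Narv\'aez-Macarro (\cite{FN}, th.\ 3.6) found the exact condition for $A\otimes_k k(t)_{per}$ to be noetherian: the $k$-algebra $A$ must be noetherian, and the biggest perfect subfield of each of its residue fields must be algebraic over $k$. For noetherianity under all field extensions, see \cite{Va} and \cite{Ro}.

We give a simpler proof of that theorem, in its full generality (see theorem \ref{main}). The only earlier proof known to us is the original one. It passes to the auxiliary ring $\bigcup_m A[t^{1/p^m}]$, computes heights in order to separate two kinds of prime ideals, follows an irreducible polynomial through the tower by an irreducibility criterion for $g(X^p)$, and then descends the result from a quotient field to its domain. None of these steps is needed here. Given a prime ideal $P$ of $A\otimes_k k(t)_{per}$, we work in the residue field of $P$ itself. In that field, all but finitely many of the successive $p$-th roots of $t$ give extensions of degree $p$ (lemma \ref{key}). Linear independence then shows that $P$ is generated at a finite level. The whole proof consists of lemma \ref{key} and propositions \ref{extended} and \ref{converse}.

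Several ideas are borrowed. From \cite{FN} we keep the plan of applying Cohen's theorem after showing that prime ideals come from a finite level, and the elements $t^{1/p^m}-s^{1/p^m}$ used for the converse. The comparison of minimal polynomials adapts the argument of \cite{FN}, lemma 2.3, which is referred there to \cite{Bo}, Chap.\ 5, \S 15, ex.\ 8. In \cite{FN} that argument concerns separable algebraic extensions and serves only for the application to power series; our observation is that it yields the criterion itself. In the converse we pass to a tensor product over a larger field, a device also used in \cite{Va}.

\section{Notations and preliminaries}

Rings are commutative and unital, and fields have characteristic $p>0$. Our notations follow \cite{FN}. The quotient field of a domain $R$ is $Qt(R)$. For a field $K$ we put $K^\sharp=\bigcap_{m\geq 0}K^{p^m}$. Since $p$-th roots are unique, $K^\sharp$ is a perfect field, and it contains every perfect subfield of $K$.

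We fix a perfect field $k$ and an indeterminate $t$, and we write $t_m=t^{1/p^m}$, so that $k(t)_{per}=\bigcup_{m\geq 0}k(t_m)$. For a $k$-algebra $A$, let
$$A_{(m)}=A\otimes_k k(t_m),\qquad A_{(\infty)}=A\otimes_k k(t)_{per}=\bigcup_{m\geq 0}A_{(m)}.$$

We shall use the following elementary facts.
\begin{enumerate}
\item[(1)] The elements $1,t_{m+1},\dots,t_{m+1}^{p-1}$ span $k(t_{m+1})$ over $k(t_m)$, and hence span $A_{(m+1)}$ over $A_{(m)}$.
\item[(2)] If $A$ is noetherian, so is $A_{(m)}$, which is a localization of the polynomial ring $A[t_m]$.
\item[(3)] If $E\subset L$ are fields, $x\in L\setminus E$ and $x^p\in E$, then $1,x,\dots,x^{p-1}$ are linearly independent over $E$. Indeed, the minimal polynomial of $x$ is $(X-x)^d$ with $1\leq d\leq p$, and its coefficient $-dx$ lies in $E$ only if $d=p$.
\end{enumerate}

We also need Cohen's theorem (\cite{Na}, (3.4)): a ring is noetherian if all its prime ideals are finitely generated.

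\section{The biggest perfect subfield and towers of $p$-th roots}

This section contains the field theory behind the criterion.

\begin{lemma}\label{key}
Let $K\subset L$ be fields, and let $x_0,x_1,\ldots\in L$ satisfy $x_{m+1}^p=x_m$ for all $m\geq 0$. If $x_{m+1}\in K(x_m)$ for infinitely many $m$, then $x_0$ is algebraic over $K^\sharp$.
\end{lemma}

\begin{proof}
Taking $p$-th powers, we see that $x_{m+1}\in K(x_m)$ implies $x_m\in K(x_{m-1})$ when $m\geq 1$. So the relation holds for every $m$, and all the fields $K(x_m)$ are equal. In particular $x_1\in K(x_1^p)$, which is impossible if $x_1$ is transcendental over $K$. Hence all the $x_m$ have the same finite degree $d$ over $K$.

Raise the minimal equation $x_m^d+\sum_{i<d}a_ix_m^i=0$ of $x_m$ over $K$ to the power $p^m$:
$$x_0^d+\sum_{i<d}a_i^{p^m}x_0^i=0.$$
This equation is monic of degree $d$, so it is the minimal equation of $x_0$ over $K$. The coefficients of the latter therefore lie in $K^{p^m}$ for every $m$, that is, in $K^\sharp$.
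\end{proof}

The next statement is used only in corollary \ref{maximal}.

\begin{corollary}\label{finite}
If $L$ is a finite extension of a field $K$, then $L^\sharp$ is algebraic over $K^\sharp$.
\end{corollary}

\begin{proof}
For $x\in L^\sharp$, the increasing chain of subfields $K(x^{1/p^m})$ of $L$ is stationary, so lemma \ref{key} applies.
\end{proof}

\section{The noetherianity criterion for $A\otimes_k k(t)_{per}$}

Each of the two implications of the theorem rests on one proposition.

\begin{proposition}\label{extended}
Let $A$ be a $k$-algebra, $P$ a prime ideal of $A_{(\infty)}$ and $K=Qt(A/(P\cap A))$. If $K^\sharp$ is algebraic over $k$, then $P$ is generated by $P\cap A_{(m_0)}$ for some $m_0\geq 0$.
\end{proposition}

\begin{proof}
The field $L=Qt(A_{(\infty)}/P)$ contains $K$. Write $\overline{b}$ for the image in $L$ of $b\in A_{(\infty)}$, and put $x_m=\overline{t_m}$. The image of $A_{(m)}$ is contained in $K(x_m)$. As $k(t)$ is a field, it maps injectively to $L$. So $x_0$ is transcendental over $k$, and hence over $K^\sharp$. By lemma \ref{key}, there is an $m_0$ such that $x_{m+1}\notin K(x_m)$ for all $m\geq m_0$.

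Let $m\geq m_0$ and $f\in P\cap A_{(m+1)}$. By (1), $f=\sum_{i=0}^{p-1}b_it_{m+1}^i$ with $b_i\in A_{(m)}$. In $L$ this gives
$$\sum_{i=0}^{p-1}\overline{b_i}\,x_{m+1}^i=0,\qquad \overline{b_i}\in K(x_m).$$
By (3), every $\overline{b_i}$ is zero, that is, $b_i\in P\cap A_{(m)}$. Thus $P\cap A_{(m+1)}$ is generated by $P\cap A_{(m)}$ for all $m\geq m_0$. Since $P$ is the union of these ideals, it is generated by $P\cap A_{(m_0)}$.
\end{proof}

\begin{proposition}\label{converse}
If $K$ is a field containing $k$ and $K_{(\infty)}$ is noetherian, then $K^\sharp$ is algebraic over $k$.
\end{proposition}

\begin{proof}
Suppose that $s\in K^\sharp$ is transcendental over $k$, and make $K$ a $k(t)$-algebra by $t\mapsto s$. The ring $C=K\otimes_{k(t)}k(t)_{per}$ is a quotient of $K_{(\infty)}$. So it is noetherian, and some power of its nilradical is zero. But for every $m$ it contains the subring
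$$K\otimes_{k(t)}k(t_m)\simeq K[X]/(X^{p^m}-s)=K[X]/\big((X-s^{1/p^m})^{p^m}\big),$$
in which $X-s^{1/p^m}$ is nilpotent of index exactly $p^m$. For large $m$ this is a contradiction.
\end{proof}

\begin{theorem}\label{main}
{\rm (\cite{FN}, th.\ 3.6)} For any algebra $A$ over a perfect field $k$ of characteristic $p>0$, these two conditions are equivalent:
\begin{enumerate}
\item[(a)] $A$ is noetherian, and $Qt(A/\fp)^\sharp$ is algebraic over $k$ for every $\fp\in\Spec(A)$.
\item[(b)] $A_{(\infty)}=A\otimes_k k(t)_{per}$ is noetherian.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b). By proposition \ref{extended}, each prime ideal of $A_{(\infty)}$ is generated by an ideal of some $A_{(m_0)}$, so it is finitely generated by (2). Cohen's theorem gives (b).

(b) $\Rightarrow$ (a). The $A$-module $A_{(\infty)}$ has a basis containing $1$. Hence $IA_{(\infty)}\cap A=I$ for every ideal $I$ of $A$, and $A$ inherits the ascending chain condition. For $\fp\in\Spec(A)$ and $K=Qt(A/\fp)$, the ring $K_{(\infty)}$ is a localization of $A_{(\infty)}/\fp A_{(\infty)}$. So it is noetherian, and proposition \ref{converse} applies.
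\end{proof}

We end with a complement, which recovers the power series application and the other noetherianity assertions of \cite{FN}, corollaries 3.7--3.10. It uses the Mori--Nagata theorem (\cite{Na}, (33.10)) in the following form. Let $R$ be a noetherian domain and $R'$ its integral closure in $Qt(R)$. Then $R'$ is the intersection of a (possibly empty) family of discrete valuation rings of $Qt(R)$, and all the residue field extensions of $R\subset R'$ are finite.

\begin{corollary}\label{maximal}
For a noetherian $k$-algebra $A$, the ring $A_{(\infty)}$ is noetherian if and only if $(A/\fm)^\sharp$ is algebraic over $k$ for every maximal ideal $\fm$ of $A$. In particular, $k'[[X_1,\dots,X_n]]\otimes_k k(t)_{per}$ is noetherian for every algebraic extension $k'$ of $k$.
\end{corollary}

\begin{proof}
The condition is necessary by theorem \ref{main}. Assume that it holds. Let $\fp\in\Spec(A)$, $R=A/\fp$ and $K=Qt(R)$, and let $R'$ be as above. At any discrete valuation of $K$, the value of a nonzero element of $K^\sharp$ is divisible by every $p^m$, so it is zero. Hence $K^\sharp\subset R'$.

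Choose a maximal ideal $\fn$ of $R'$. By integrality it lies over a maximal ideal $\fm$ of $A$, and $R'/\fn$ is finite over $A/\fm$. Reduction modulo $\fn$ gives a $k$-embedding of the perfect field $K^\sharp$ into $(R'/\fn)^\sharp$. By corollary \ref{finite}, this last field is algebraic over $(A/\fm)^\sharp$, and hence over $k$. So condition (a) of theorem \ref{main} holds.

Finally, $k'[[X_1,\dots,X_n]]$ is a noetherian local ring with residue field $k'$, which gives the last assertion.
\end{proof}

\end{document}
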